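\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The largest component of a random graph with constant $r$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a Cayley graph of a torsion-free group of polynomial growth, let $r$ be large, and let $G_n$ be a uniform random unlabelled $n$-vertex graph all of whose $r$-balls are isomorphic to the $r$-ball of $F$. Benjamini and Ellis proved that with high probability, no component of $G_n$ has more than $n^{5/6}$ vertices.

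We show that the largest component has order $(K^{-1}+o(1))n^{1/(\alpha+1)}(\log n)^{1-\beta/(\alpha+1)}$ with high probability, and has Gumbel fluctuations. Here $K>0$ is a constant, and the rational number $\alpha\ge1$ and the integer $\beta\ge0$ depend only on the commensurability class of the group. We also find the logarithm of the number of such graphs asymptotically, and $\log|\Aut(G_n)|$ up to a constant factor. For the standard Cayley graph of $\Z^d$ we obtain $K$ explicitly, and prove a conjecture of Benjamini and Ellis in its full range.

These results hold for every infinite vertex-transitive graph of polynomial growth with finite vertex-stabilizers. They do not extend to all Cayley graphs of polynomial growth: for a certain Cayley graph of $\Z^2\times\Z/2\Z$, the largest component has linear order.
\end{abstract}

\section{Introduction}

A local condition on a graph can dictate what a typical graph satisfying it looks like globally. The best-known case is that of regularity: for fixed $d\ge3$, almost all $d$-regular graphs are connected and have no non-trivial automorphism (see \cite{wormald}). Benjamini and Ellis \cite{be1,be} investigated what happens when one prescribes a whole ball around each vertex, and not only its degree.

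\begin{definition}
Let $F$ be a vertex-transitive graph. A graph $Y$ is \emph{$r$-locally $F$} if for each vertex $v$ of $Y$, the subgraph induced by the ball of radius $r$ about $v$ is isomorphic, as a graph rooted at $v$, to the corresponding rooted subgraph of $F$. We write $b(n)$ for the number of unlabelled $n$-vertex graphs that are $r$-locally $F$, and $\gamma(n)$ for the number of these that are connected. We let $G_n=G_n(F,r)$ be chosen uniformly from these $b(n)$ graphs, and we let $L_n$ be the order of its largest component.
\end{definition}

Let $h=\gcd\{k:\gamma(k)>0\}$, so that for large $n$ we have $b(n)>0$ if and only if $h\mid n$. All limits in $n$ are taken along multiples of $h$, and `with high probability' means with probability tending to $1$. For Cayley graphs of torsion-free groups of polynomial growth, $h=1$ \cite[Lemma 39]{be}. The main results of \cite{be} on these graphs are as follows.

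\begin{theorem}[Benjamini and Ellis {\cite[Theorems 8--10]{be}}]\label{thm:be}
Let $F$ be a connected, locally finite Cayley graph of an infinite torsion-free group of polynomial growth, and let $r$ be sufficiently large. There is $\delta>0$ such that, for large $n$, we have $L_n\le n^{5/6}$ with probability at least $1-\exp(-n^{1/13})$, we have $\log|\Aut(G_n)|\ge n^\delta$ with high probability, and $\delta\sqrt n\le\log b(n)\le n^{1-\delta}$.
\end{theorem}

Let $\LL^d$ be the standard Cayley graph of $\Z^d$, and put $r_0(2)=2$ and $r_0(d)=3$ for $d\ge3$. For $F=\LL^d$, Benjamini and Ellis found $\log b(n)$ asymptotically when $r\ge\max\{r_0(d),(d-1)/2\}$, and they predicted the order of $L_n$.

\begin{conjecture}[{\cite[Conjecture 1]{be}}]\label{conj}
If $F=\LL^d$, $d\ge2$ and $r\ge r_0(d)$, then $L_n=\Theta(n^{1/(d+1)}\log n)$ with high probability.
\end{conjecture}

We know of no later improvement of Theorem \ref{thm:be}, even for $\LL^2$. In this paper we give a sharp form of each of its three assertions, for a larger class of graphs.

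\begin{definition}
A graph $F$ is \emph{tame} if it is infinite, connected, locally finite, vertex-transitive and of polynomial growth, and the vertex-stabilizers in $\Aut(F)$ are finite.
\end{definition}

The graphs in Theorem \ref{thm:be} are tame, by a result of De la Salle and Tessera \cite{dlst} (see \cite[Proposition 33]{be}). Everything rests on the following count of connected graphs.

\begin{theorem}\label{thm:conn}
Let $F$ be tame. There exist $r_0\in\mathbb N$, a rational number $\alpha\ge1$ and an integer $\beta\ge0$ with the following property. For each $r\ge r_0$ there is $c>0$ such that, as $x\to\infty$,
\begin{equation}\label{eq:conn}
\sum_{k\le x}\gamma(k)\sim c\,x^\alpha(\log x)^\beta
\qquad\text{and}\qquad
\sum_{x<k\le(1+\eta)x}\gamma(k)\sim c\alpha\eta\, x^\alpha(\log x)^\beta,
\end{equation}
the latter uniformly for $(\log x)^{-5/2}\le\eta\le(\log x)^{-3/2}$. The pair $(\alpha,\beta)$ depends only on the commensurability class of $\Aut(F)$. It equals $(d,0)$ if $\Aut(F)$ is virtually $\Z^d$, and $\alpha\ge2$ unless $\Aut(F)$ is virtually $\Z$.
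\end{theorem}

A group has finite index in the automorphism group of any of its tame Cayley graphs, so $\alpha$ and $\beta$ do not depend on the generating set. Define $K$, $\tau=\tau_n>0$ and $\ell=\ell_n$ by
\begin{equation}\label{eq:def}
K=\frac{\alpha+1}{\alpha}\left(\frac{c\,\alpha\,\Gamma(\alpha+1)\zeta(\alpha+1)}{(\alpha+1)^\beta}\right)^{\frac1{\alpha+1}},\qquad
\sum_{k\ge1}\frac{k\gamma(k)}{e^{\tau k}-1}=n,\qquad \ell=\log(1/\tau).
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $F$ be tame and let $r\ge r_0$. Then
$$\frac{L_n}{n^{1/(\alpha+1)}(\log n)^{1-\beta/(\alpha+1)}}\to\frac1K\quad\text{in probability.}$$
More precisely, for every $t\in\mathbb R$,
\begin{equation}\label{eq:gumbel}
\Pr\big[\tau L_n\le\alpha\ell+(\alpha+\beta-1)\log\ell+\log(c\alpha^\alpha)+t\big]\to\exp(-e^{-t}).
\end{equation}
Moreover, $\Pr[L_n\ge m]\le n^{O(1)}e^{-\tau m}$ uniformly in $m$.
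\end{theorem}

Thus with high probability $L_n=\Theta(n^{1/2}\log n)$ if $\Aut(F)$ is virtually $\Z$, and $L_n=O(n^{1/3}\log n)$ in every other case. The latter bound is attained by $\LL^2$. We will see that $\tau=\Omega(n^{-1/2})$, so the last assertion also reduces the failure probability in Theorem \ref{thm:be} to $\exp(-\Omega(n^{1/3}))$.

\begin{theorem}\label{thm:enum}
Let $F$ be tame and let $r\ge r_0$. Then
$$\log b(n)\sim K\,n^{\alpha/(\alpha+1)}(\log n)^{\beta/(\alpha+1)},$$
and with high probability,
$$\log|\Aut(G_n)|=\begin{cases}\Theta\big(n^{\alpha/(\alpha+1)}(\log n)^{1+\beta/(\alpha+1)}\big)&\text{if }\alpha>1,\\ \Theta\big(n^{1/2}(\log n)^2\big)&\text{if }\alpha=1.\end{cases}$$
\end{theorem}

In particular $L_n\log b(n)/(n\log n)\to1$ in probability, whatever the tame graph $F$. An asymptotic formula for $b(n)$ itself is given in (\ref{eq:bn}).

For lattices, all the constants can be computed. Take the column space of a uniform random $d\times d$ matrix over $\mathbb F_2$, and let $\rho_{d,r}$ be the expected number of its cosets in $\mathbb F_2^d$ that contain no vector of Hamming weight less than $2r+2$. Note that $\rho_{d,r}=0$ exactly when $r\ge(d-1)/2$.

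\begin{theorem}\label{thm:lattice}
Let $F=\LL^d$, where $d\ge2$, and let $r\ge r_0(d)$. Then Theorems \ref{thm:conn}--\ref{thm:enum} hold with $h=1$, $\alpha=d$, $\beta=0$ and
$$c=\frac{1+2^d\rho_{d,r}}{2^{d-1}d!\,d}\prod_{i=2}^d\zeta(i),\qquad
K=\frac{d+1}{d}\left(\frac{1+2^d\rho_{d,r}}{2^{d-1}}\prod_{i=2}^{d+1}\zeta(i)\right)^{\frac1{d+1}}.$$
In particular, Conjecture \ref{conj} is true. Furthermore, $\log b(n)=(1+O(n^{-1/(2d+2)}))Kn^{d/(d+1)}$, and (\ref{eq:gumbel}) remains valid with $\frac{d}{d+1}Kn^{-1/(d+1)}$ in place of $\tau$.
\end{theorem}

When $\rho_{d,r}=0$, the estimate for $\log b(n)$ is that of \cite[Theorem 6]{be}. (In the version we cite, the product displayed there ends at $i=d$; the further factor $\zeta(d+1)$ is supplied by Brigham's formula, as quoted in the proof there.)

It is natural to hope that polynomial growth alone is enough for these theorems. Our last result shows that it is not, and that the torsion-free hypothesis cannot simply be deleted from Theorem \ref{thm:be}.

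\begin{theorem}\label{thm:torsion}
Let $F^*$ be the Cayley graph of $\Z^2\times\Z/2\Z$ with respect to
$$\{(\pm1,0,0),\ (0,\pm1,0),\ (0,\pm1,1),\ (0,0,1)\},$$
and let $r\ge5$. Then $h=2$ and $\log b(n)=\frac{\log2}{4r+4}\,n+O(\log n)$. Moreover, there is $C>0$ such that $\limsup_n\Pr[L_n\le\epsilon n]\le C\epsilon$ for every $\epsilon>0$.
\end{theorem}

We now outline the proof of Theorem \ref{thm:main} and its relation to earlier work.
\begin{itemize}
\item As in \cite{be}, connected graphs correspond to conjugacy classes of subgroups of $\Aut(F)$ with large minimum displacement. We first ignore the displacement. Du Sautoy and Grunewald \cite{dsg} counted the subgroups of a nilpotent group by means of cone integrals, and Sulca \cite{sulca1} extended this to virtually nilpotent groups. We adapt Sulca's integral so that it counts conjugacy classes, by integrating also over the normalizer. The device of expressing the reciprocal of the size of a class as a Haar measure appears in work of du Sautoy \cite{ds}; for rationality theorems on counts of equivalence classes, see also Hrushovski, Martin and Rideau \cite{hmr}.
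\item The displacement condition destroys the Euler product. It is, however, a Boolean combination of conditions that can be tested one prime at a time. We show that each of these has a density, even in short intervals, and that large displacement has positive density. This gives Theorem \ref{thm:conn}.
\item We then use Fristedt's representation \cite{fristedt} of a random partition by conditioned geometric variables. The Gumbel law for the largest part of a partition is due to Erd\H os and Lehner \cite{el}. It was extended to weighted partitions by Mutafchiev \cite{mut}, under the conditions of Meinardus, and by Panagiotou and Ramzews \cite{pr}, under pointwise regularity of the weights. Our weights $\gamma(k)$ fluctuate with the factorization of $k$, so we prove the required local limit theorem directly, using group theory to control the minor arcs.
\end{itemize}
Abdesselam \cite{abd} has also applied \cite{dsg} to a random structure, proving a central limit theorem for the number of components of a random cover of a manifold with nilpotent fundamental group. That model is governed by the number of subgroups, rather than the number of conjugacy classes.

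Section \ref{sec:problems} lists some problems that we leave open, and Section \ref{sec:tools} collects our tools. We prove Theorem \ref{thm:conn} in Section \ref{sec:conn}, Theorems \ref{thm:main} and \ref{thm:enum} in Section \ref{sec:typical}, Theorem \ref{thm:lattice} in Section \ref{sec:lattice}, and Theorem \ref{thm:torsion} in Section \ref{sec:torsion}.

\section{Related problems}\label{sec:problems}

Our proof identifies $\alpha$ and $\beta+1$ as the abscissa of convergence and the order of the pole of the Dirichlet series counting conjugacy classes of finite-index subgroups of $N$. Here $N$ is any torsion-free nilpotent subgroup of finite index in $\Aut(F)$. The Heisenberg group has $(\alpha,\beta)=(2,0)$ (see Remark \ref{rem:heis}), so in general $\alpha$ is neither the growth degree nor the Hirsch length. We have no closed formula for it.

\begin{problem}
Express $\alpha$ and $\beta$ in terms of the structure of $N$.
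\end{problem}

The corresponding problem for subgroup growth is also open; see \cite{sulca2}. In a different direction, Theorem \ref{thm:torsion} shows that infinite vertex-stabilizers can change the picture completely.

\begin{problem}
Which orders of growth can $L_n$ have when $F$ is a vertex-transitive graph of polynomial growth that is not tame?
\end{problem}

A first step would be to decide whether such graphs are local-to-global rigid, as conjectured for Cayley graphs in \cite{be}. We do not address that conjecture here.

\section{Definitions, background and tools}\label{sec:tools}

We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ for $f=\Theta(g)$. Implied constants may depend on $F$ and $r$. The letter $p$ denotes a prime, $\|t\|$ is the distance from $t$ to $\Z$, and $|Y|$ is the number of vertices of a graph $Y$.

\subsection{Coverings}

Let $P_k(F)$ be the complex obtained from $F$ by attaching a disc along every cycle of length at most $k$.

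\begin{theorem}[De la Salle and Tessera {\cite[Theorem E]{dlst}}]\label{thm:dlst}
Let $F$ be connected, locally finite and vertex-transitive, with finite vertex-stabilizers, and suppose that $P_k(F)$ is simply connected for some $k$. Then there is $R$ such that $F$ covers every connected graph that is $R$-locally $F$.
\end{theorem}

Until Section \ref{sec:torsion}, $F$ is tame, $G=\Aut(F)$, and $\omega$ is the order of a vertex-stabilizer. The group $G$ acts properly and transitively on $F$, so it is finitely generated and quasi-isometric to $F$. By Gromov's theorem \cite{gromov}, it has a torsion-free nilpotent normal subgroup $N$ of finite index, which we fix. In particular $G$ is finitely presented, so $P_k(F)$ is simply connected for some $k$ \cite[Section 2]{dlst}. We fix an integer $r_0\ge\max\{R,k/2,1\}$, and let $r\ge r_0$. For $\LL^d$ we may take $k=4$ and $r_0=r_0(d)$, by \cite{be1} (restated as \cite[Theorem 4]{be}).

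The \emph{minimum displacement} of $\Lambda\le G$ is the least value of $d_F(v,\lambda v)$, over vertices $v$ and $\lambda\in\Lambda\setminus\{1\}$. We call $\Lambda$ \emph{good} if it has finite index and minimum displacement at least $2r+2$. The next lemma is proved for lattices in \cite{be}.

\begin{lemma}\label{lem:corr}
The map $\Lambda\mapsto F/\Lambda$ induces a bijection from the conjugacy classes of good subgroups of $G$ to the finite connected unlabelled graphs that are $r$-locally $F$. We have $|F/\Lambda|=[G:\Lambda]/\omega$ and $\Aut(F/\Lambda)\cong\Norm_G(\Lambda)/\Lambda$.
\end{lemma}

\begin{proof}
If $\Lambda$ is good, then the quotient map is a covering which neither identifies two vertices of an $r$-ball nor creates an edge between them. Hence $F/\Lambda$ is $r$-locally $F$. It has $[G:\Lambda]/\omega$ vertices, since $\Lambda$ acts freely.

Conversely, let $Y$ be finite, connected and $r$-locally $F$, and let $\pi:F\to Y$ be a covering. It maps each $r$-ball onto an $r$-ball with the same numbers of vertices and edges, so it is an isomorphism on $r$-balls. It therefore extends to a covering $P_k(F)\to P_k(Y)$, which is universal. If $\Lambda\le G$ is the deck group, then $Y\cong F/\Lambda$. Let $\lambda\in\Lambda\setminus\{1\}$. If $d_F(v,\lambda v)\le 2r$, then $\pi$ identifies two distinct vertices of an $r$-ball. If $d_F(v,\lambda v)=2r+1$, then $v$ and the penultimate vertex of a geodesic from $v$ to $\lambda v$ are non-adjacent vertices of an $r$-ball with adjacent images. Both are impossible, so $\Lambda$ is good.

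Finally, every isomorphism between two such quotients extends to their $2$-complexes, and so lifts to an element of $G$ conjugating one deck group to the other. The remaining assertions follow.
\end{proof}

\subsection{A lemma from group theory}

\begin{lemma}\label{lem:split}
Let $M$ be a non-trivial, finitely generated, torsion-free nilpotent normal subgroup of finite index in a group $\Lambda$. There is $e\ge1$ such that for every $j$ coprime to $[\Lambda:M]$, some subgroup $\Lambda'\le\Lambda$ of index $j^e$ satisfies $\Lambda'M=\Lambda$.
\end{lemma}

\begin{proof}
The largest torsion-free abelian quotient of $M$ is $\Z^e$ for some $e\ge1$. The kernel $M_j$ of the resulting map $M\to(\Z/j\Z)^e$ is characteristic in $M$. By the Schur--Zassenhaus theorem, $M/M_j$ has a complement $\Lambda'/M_j$ in $\Lambda/M_j$.
\end{proof}

\subsection{Cone integrals and a Tauberian theorem}

Given non-zero polynomials $f_0,g_0,\dots,f_l,g_l\in\Q[x_1,\dots,x_m]$, the associated \emph{cone integral} is
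$$I_p(s)=\int|f_0(x)|_p^s\,|g_0(x)|_p\,dx,$$
taken over those $x\in\Z_p^m$ with $\ord_pf_i(x)\le\ord_pg_i(x)$ for $1\le i\le l$. We use the following results of \cite[Theorem 1.4 and Sections 3--4]{dsg}; see also \cite[Section 2]{sulca2}.

\begin{theorem}[Du Sautoy and Grunewald]\label{thm:dsg}
There exist integers $A_j\ge0$ and $B_j\ge1$ for $1\le j\le q$, and sets $M_k\subset\{1,\dots,q\}$ and non-empty smooth quasi-projective $\Q$-varieties $V_k$ of pure dimension $m-i_k$ for $0\le k\le w$, such that $M_0=\emptyset$, $M_k=\{k\}$ for $1\le k\le q$, $|M_k|\ge2$ for $k>q$, and for all but finitely many $p$,
\begin{equation}\label{eq:dsg}
I_p(s)=\sum_{k=0}^w(p-1)^{i_k}p^{-m}|V_k(\mathbb F_p)|\prod_{j\in M_k}\frac{p^{-(A_js+B_j)}}{1-p^{-(A_js+B_j)}}.
\end{equation}
Moreover, if the product of the $I_p(s)$, each normalized to have constant term $1$, is not constant, then every $I_p(s)$ has abscissa of convergence strictly smaller than that of this product.
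\end{theorem}

The $V_k$ are the strata of a normal crossings divisor, and we have omitted from the formula in \cite{dsg} the terms with an empty stratum. This is consistent, since if $V_k\ne\emptyset$ and $j\in M_k$ then $V_k$ lies in the closure of $V_j$.

We also need a classical Tauberian theorem going back to Landau; see \cite{ptz} for a modern account.

\begin{theorem}\label{thm:tauber}
Let $Z(s)=\sum a_kk^{-s}$, with $a_k\ge0$, converge for $\Re s>\alpha>0$. Suppose that $Z$ extends to a half-plane $\Re s>\alpha-\delta$, where it grows at most polynomially in $|\operatorname{Im}s|$ and is holomorphic except for a pole at $\alpha$, with $Z(s)\sim\Theta(s-\alpha)^{-\beta-1}$ as $s\to\alpha$. Then $\sum_{k\le x}a_k=x^\alpha Q(\log x)+O(x^{\alpha-\delta'})$ for some $\delta'>0$ and some polynomial $Q$ of degree $\beta$ with leading coefficient $\Theta/(\alpha\,\beta!)$.
\end{theorem}

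\section{Proof of Theorem \ref{thm:conn}}\label{sec:conn}

Fix a group $H$ with $N\le H\le G$, and put $\Phi=H/N$. Let $\X=\X(H)$ be the set of isomorphism classes of finite $H$-sets on which $N$ is transitive. Via $\Lambda\mapsto H/\Lambda$, these correspond to the $H$-conjugacy classes of finite-index subgroups $\Lambda$ with $\Lambda N=H$. Let $\X_p\subset\X$ consist of the sets whose size is a power of $p$.

If $X\in\X$, then $N$ acts on $X$ through a finite nilpotent group. This group and its point-stabilizers are the products of their Sylow subgroups. Let $X_p\in\X_p$ be the quotient of $X$ by the product of the Sylow subgroups for the primes other than $p$. Then $X\cong\prod_pX_p$ as $H$-sets. Conversely, any finite product of members of distinct $\X_p$ lies in $\X$. Hence
$$Z(s):=\sum_{X\in\X}|X|^{-s}=\prod_pZ_p(s),\qquad\text{where }Z_p(s):=\sum_{X\in\X_p}|X|^{-s}.$$

\subsection{Counting conjugacy classes}

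The next proof follows that of \cite[Theorem 1]{sulca1}, with the additional variable $z$.

\begin{proposition}\label{prop:cone}
Let $d$ be the Hirsch length of $N$. There is a cone integral such that $Z_p(s)=(1-p^{-1})^{-d}I_p(s-d-|\Phi|)$ for every $p$.
\end{proposition}

\begin{proof}
Fix a Mal'cev basis $x_1,\dots,x_d$ of $N$, and coset representatives $g_\phi\in H$ for $\phi\in\Phi$. The pro-$p$ completion $N_p$ of $N$ consists of the elements $x^a=x_1^{a_1}\cdots x_d^{a_d}$ with $a\in\Z_p^d$, and Haar measure on $N_p$ is Haar measure on $\Z_p^d$. By Hall's theorem \cite{hall}, products, powers and conjugation by each $g_\phi$ are given in these coordinates by rational polynomials independent of $p$. Let $H_p=\bigcup_\phi g_\phi N_p$ be the corresponding completion of $H$. Since $N$ acts on each member of $\X_p$ through a $p$-group, $\X_p$ corresponds to the conjugacy classes of open subgroups $\Lambda\le H_p$ with $\Lambda N_p=H_p$.

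Let $t$ be an upper triangular $d\times d$ matrix over $\Z_p$ with rows $t_1,\dots,t_d$ and determinant $\Delta\ne0$. Put
$$y_i=x^{t_i},\qquad M(t)=\{y_1^{w_1}\cdots y_d^{w_d}:w\in\Z_p^d\}.$$
We use the standard facts on good bases from \cite[Section 2]{gss}. The set $M(t)$ is a subgroup if and only if
\begin{equation}\label{eq:c1}
[y_i,y_j]\in M(t)\quad\text{for all }i<j.
\end{equation}
Every open subgroup $M\le N_p$ arises in this way, its index is $|\Delta|_p^{-1}$, and $\{t:M(t)=M\}$ has measure $(1-p^{-1})^d\prod_i|t_{ii}|_p^i$.

We can solve $x^a=y_1^{w_1}\cdots y_d^{w_d}$ over $\Q_p$ for $w_1,w_2,\dots$ in turn, dividing only by diagonal entries of $t$. This gives $w_i=P_i(t,a)/\Delta^E$, for an integer $E$ and rational polynomials $P_i$ independent of $p$. So $x^a\in M(t)$ if and only if $\ord_p\Delta^E\le\ord_pP_i(t,a)$ for all $i$.

Let $M=M(t)$ be a subgroup, let $u=(u_\phi)\in N_p^\Phi$, and put $v_\phi=g_\phi u_\phi$. Then $\Lambda=\bigcup_\phi v_\phi M$ is a subgroup meeting $N_p$ in $M$ if and only if
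\begin{equation}\label{eq:c2}
v_\phi^{-1}y_iv_\phi\in M\quad\text{and}\quad v_{\phi\psi}^{-1}v_\phi v_\psi\in M\qquad\text{for all }i,\phi,\psi.
\end{equation}
Each $\Lambda$ with $\Lambda N_p=H_p$ and $\Lambda\cap N_p=M$ arises from a set of tuples $u$ of measure $|\Delta|_p^{|\Phi|}$. Next, $z\in N_p$ normalizes $\Lambda$ if and only if
\begin{equation}\label{eq:c3}
z^{-1}y_iz\in M\quad\text{and}\quad v_\phi^{-1}z^{-1}v_\phi z\in M\qquad\text{for all }i,\phi.
\end{equation}
As $\Lambda N_p=H_p$, every conjugate of $\Lambda$ is a conjugate by an element of $N_p$. Thus the measure of the set of such $z$ is the reciprocal of the number of conjugates of $\Lambda$. It follows that
$$Z_p(s)=(1-p^{-1})^{-d}\int\prod_{i=1}^d|t_{ii}|_p^{\,s-i-|\Phi|}\,dt\,du\,dz,$$
where the integral is over all $(t,u,z)$ satisfying (\ref{eq:c1})--(\ref{eq:c3}). Each of the elements tested for membership of $M$ has coordinates that are polynomials in $(t,u,z)$. So, up to a null set, the domain is defined by cone conditions independent of $p$. Take $f_0=\Delta$ and $g_0=\prod_it_{ii}^{d-i}$.
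\end{proof}

For a finite set $P$ of primes, let $A_P(x)$ be the number of $X\in\X$ such that $|X|\le x$ and no prime in $P$ divides $|X|$.

\begin{proposition}\label{prop:asym}
There exist a rational $\alpha_H>0$, an integer $\beta_H\ge0$ and $c_H,\delta>0$ such that the following hold.
\begin{enumerate}
\item[(a)] $\sup_pZ_p(\alpha_H-\delta)<\infty$, and $Z_p(\alpha_H)=1+O(1/p)$.
\item[(b)] For each $P$ there is $\delta_P>0$ such that $A_P(x)=x^{\alpha_H}Q_P(\log x)+O_P(x^{\alpha_H-\delta_P})$, where $Q_P$ is a polynomial of degree $\beta_H$ with leading coefficient $c_H/\prod_{p\in P}Z_p(\alpha_H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Combine Proposition \ref{prop:cone} with (\ref{eq:dsg}), and absorb the shift in $s$ into the $B_j$. We still have $B_j\ge1$ whenever $A_j=0$. By Lemma \ref{lem:split}, $Z_p$ is non-constant for all large $p$, so some $A_j$ is positive. Let $\alpha_H$ be the maximum of $(1-B_j)/A_j$ over $A_j>0$, and let $J$ be the set of indices attaining it. Write $u_j=p^{-(A_js+B_j)}$. Given $\epsilon>0$, if $\delta$ is small enough and $\Re s\ge\alpha_H-\delta$, then $|u_j|\le p^{-1+\epsilon}$ for all $j$, and $|u_j|\le p^{-1-\delta}$ for all $j\notin J$ with $A_j>0$.

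By the Lang--Weil estimate \cite{lw},
$$(p-1)^{i_k}p^{-m}|V_k(\mathbb F_p)|=e_k(p)+O(p^{-1/2}),$$
where $e_k(p)$ is the number of geometric components of $V_k$ fixed by Frobenius. For large $p$, this is the total number of prime ideals of norm $p$ in the fields of constants of the $\Q$-components of $V_k$. The terms of (\ref{eq:dsg}) not involving $s$ make up the constant term $(1-p^{-1})^d$. Taking $\epsilon$ and $\delta$ small, we obtain for all large $p$
\begin{equation}\label{eq:local}
Z_p(s)=1+\sum_{j\in J}e_j(p)\,p^{-(A_js+B_j)}+O(p^{-1-\delta})\qquad(\Re s\ge\alpha_H-\delta).
\end{equation}

Define $D(s)=\prod_{j\in J}\prod_{\mathbb K}\zeta_{\mathbb K}(A_js+B_j)$, where $\mathbb K$ runs over the fields of constants of the $\Q$-components of $V_j$, and $\zeta_{\mathbb K}$ is the Dedekind zeta function. Let $\beta_H+1\ge1$ be the number of factors. The only pole of $D$ is at $\alpha_H$, and it has order $\beta_H+1$. By (\ref{eq:local}), for large $p$ the ratio of $Z_p$ to the Euler factor of $D$ at $p$ is $1+O(p^{-1-\delta})$ on $\Re s\ge\alpha_H-\delta$. So the product of the $Z_p$ over large $p$ has abscissa of convergence $\alpha_H$. By the last part of Theorem \ref{thm:dsg}, $Z$ has the same abscissa, and after reducing $\delta$ every $Z_p$ converges at $\alpha_H-\delta$. With (\ref{eq:local}), this gives (a). Lemma \ref{lem:split} shows that $\alpha_H>0$.

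Finally, $\prod_{p\notin P}Z_p(s)=D(s)W_P(s)$, where $W_P$ is holomorphic and bounded on $\Re s>\alpha_H-\delta$ and $W_P(\alpha_H)>0$. Dedekind zeta functions grow polynomially in vertical strips, so (b) follows from Theorem \ref{thm:tauber}.
\end{proof}

\subsection{Densities in short intervals}

In this subsection we abbreviate $\alpha_H,\beta_H$ to $\alpha,\beta$. For $\Y\subset\X$, let $\Y(x,\eta)$ be the number of $X\in\Y$ with $x<|X|\le(1+\eta)x$. We say that $\Y$ has \emph{density} $\theta$ if
$$\Y(x,\eta)=(\theta+o(1))\,c_H\alpha\eta\,x^\alpha(\log x)^\beta$$
as $x\to\infty$, uniformly for $(\log x)^{-3}\le\eta\le(\log x)^{-1}$. Define a probability measure on $\X_p$ by $\mu_p(\{U\})=|U|^{-\alpha}/Z_p(\alpha)$. The next lemma is an analogue of the classical fact that a multiplicative set of integers has a density.

\begin{lemma}\label{lem:density}
For any sets $\Y_p\subset\X_p$, the set $\Y=\{X\in\X:X_p\in\Y_p\text{ for all }p\}$ has density $\prod_p\mu_p(\Y_p)$.
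\end{lemma}

\begin{proof}
Write $\mathcal M=\eta x^\alpha(\log x)^\beta$ and $w=\exp(\sqrt{\log x})$. Since $w^{-\delta_P}=o(\eta)$, Proposition \ref{prop:asym}(b) gives, for fixed $P$ and uniformly for $w\le y\le x$,
\begin{equation}\label{eq:window}
A_P((1+\eta)y)-A_P(y)\sim\frac{c_H\alpha\eta\,y^\alpha(\log y)^\beta}{\prod_{p\in P}Z_p(\alpha)}.
\end{equation}

\emph{Step 1: finitely many conditions.} Let $\Y^P=\{X:X_p\in\Y_p\text{ for all }p\in P\}$. We count its members according to $U=\prod_{p\in P}X_p$. Those with $|U|>\sqrt x$ contribute
$$\ll x^\alpha(\log x)^\beta\sum_{|U|>\sqrt x}|U|^{-\alpha}\ll_Px^{\alpha-\delta/2}(\log x)^\beta=o(\mathcal M),$$
by Proposition \ref{prop:asym}(a). For the others we apply (\ref{eq:window}) with $y=x/|U|$, and use dominated convergence. This shows that $\Y^P$ has density $\prod_{p\in P}\mu_p(\Y_p)$. As $\Y\subset\Y^P$, the upper bound in the lemma follows.

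\emph{Step 2: a very large factor is rare.} By Proposition \ref{prop:asym}(a), the number of members of $\X_p$ of size $p^j>1$ is $O(\min\{p^{j\alpha-1},p^{j(\alpha-\delta)}\})$. Let $x/(2w)\le y\le x$, and consider the members of $\bigcup_p\X_p$ whose size $p^j$ lies in $(y,(1+\eta)y]$. For each $j\le2/\delta$, the first bound and the Brun--Titchmarsh inequality show that there are $O(\eta y^\alpha/\log y)$ of them. The exponents $j>2/\delta$ contribute $O(y^{\alpha-\delta}\cdot y^{\delta/2}\log y)$ in total, by the second bound. So altogether there are $O(\eta y^\alpha/\log x)$.

If $x<|X|\le(1+\eta)x$ and $|X_p|>x/w$ for some $p$, then $X=X_p\times X'$ with $|X'|\le2w$. The number of such $X$ is therefore
$$\ll\frac{\eta x^\alpha}{\log x}\sum_{|X'|\le2w}|X'|^{-\alpha}\ll\frac{\eta x^\alpha(\log w)^{\beta+1}}{\log x}=o(\mathcal M).$$

\emph{Step 3: the lower bound.} We may assume that $\prod_p\mu_p(\Y_p)>0$. Since $Z_p(\alpha)$ is bounded, the numbers $\epsilon_p=\sum_{U\in\X_p\setminus\Y_p}|U|^{-\alpha}$ are then summable. If $X\in\Y^P\setminus\Y$, then $X_p\notin\Y_p$ for some $p\notin P$. We use Step 2 if $|X_p|>x/w$, and otherwise (\ref{eq:window}) for the empty set of primes. This gives
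$$(\Y^P\setminus\Y)(x,\eta)\ll\Big(o(1)+\sum_{p\notin P}\epsilon_p\Big)\mathcal M,$$
with an implied constant independent of $P$. Now let $P$ increase to the set of all primes.
\end{proof}

\subsection{Counting good subgroups}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
Put $(\alpha,\beta)=(\alpha_N,\beta_N)$. We first show that $(\alpha_H,\beta_H)\le(\alpha,\beta)$ in the lexicographic order, for every $H$. Suppose that $p\nmid|\Phi|$, and that $H/\Lambda,H/\Lambda'\in\X_p(H)$ are isomorphic as $N$-sets. After conjugating, we have $\Lambda\cap N=\Lambda'\cap N=M$, say. Then $\Lambda/M$ and $\Lambda'/M$ are complements to the normal $p$-subgroup $\Norm_N(M)/M$ of $\Norm_H(M)/M$, so they are conjugate by the Schur--Zassenhaus theorem. Thus restriction embeds $\X_p(H)$ in $\X_p(N)$. The claim follows from Proposition \ref{prop:asym}(b), with $P$ the set of prime divisors of $|\Phi|$.

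Fix a vertex $o$, and let $S$ be the finite set of $g\in G\setminus\{1\}$ with $d_F(o,go)\le2r+1$. A finite-index subgroup is good if and only if it contains no conjugate of an element of $S$. The conjugates of elements of $S$ that lie in $H$ form finitely many $H$-conjugacy classes; let $S_H$ be a set of representatives. If $\Lambda N=H$, then $\Lambda$ is good if and only if no element of $S_H$ fixes a point of $X=H/\Lambda$. In this case we call $X$ good.

Let $H$ range over representatives of the conjugacy classes of subgroups of $G$ containing $N$. The finite group $W=\Norm_G(H)/H$ acts on $\X(H)$ by twisting, $X\mapsto X^\sigma$. By Lemma \ref{lem:corr}, the finite connected graphs that are $r$-locally $F$ correspond to pairs consisting of $H$ and a $W$-orbit of good sets $X\in\X(H)$. The graph in question has $[G:H]|X|/\omega$ vertices.

For $\sigma\in W$ and $T\subset S_H$, let $\Y_{\sigma,T}$ be the set of $X$ such that $X^\sigma\cong X$ and each element of $T$ has a fixed point in $X$. By Burnside's lemma and inclusion--exclusion, the number of orbits of good sets with size in $(x,(1+\eta)x]$ is
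$$\frac1{|W|}\sum_{\sigma\in W}\sum_{T\subset S_H}(-1)^{|T|}\,\Y_{\sigma,T}(x,\eta).$$
Now $X\in\Y_{\sigma,T}$ if and only if $X_p\in\Y_{\sigma,T}$ for all $p$. So by Lemma \ref{lem:density}, this number is $(c'_H+o(1))\eta x^{\alpha_H}(\log x)^{\beta_H}$ for some $c'_H\ge0$.

We claim that $c'_N>0$. As $N$ is residually finite, it has a normal subgroup $N_0$ of finite index disjoint from $S_N$. Any $X\in\X(N)$ with $X_p\cong(N/N_0)_p$ for all $p$ dividing $[N:N_0]$ maps onto $N/N_0$, and so is good. These $X$ have positive density, by Lemma \ref{lem:density}, which proves the claim.

Summing over $H$ gives the second estimate in (\ref{eq:conn}) with some $c>0$. The first follows by summing over consecutive intervals.

Commensurable torsion-free nilpotent groups have isomorphic pro-$p$ completions for all but finitely many $p$. By Proposition \ref{prop:asym}(b), they therefore have the same pair $(\alpha,\beta)$. For $N=\Z^d$ we have $Z(s)=\zeta(s)\zeta(s-1)\cdots\zeta(s-d+1)$, so $(\alpha,\beta)=(d,0)$. If $N$ is not cyclic, then it maps onto $\Z^2$. The preimages of distinct subgroups of $\Z^2$ are not conjugate, so $\alpha\ge2$.
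\end{proof}

\begin{remark}\label{rem:heis}
Let $N$ be the Heisenberg group. Consider the subgroups whose image in $\Z^2$ is a given lattice with elementary divisors $d_1,d_2$, and which meet the centre in its subgroup of index $e$. They exist when $e\mid d_1d_2$, and then form a torsor under $(\Z/e\Z)^2$. Conjugation translates them by the elements of $d_1\Z\times d_2\Z$, so they fall into $\gcd(d_1,e)\gcd(d_2,e)$ classes, all of index $d_1d_2e$. Summing, we find that $Z_p(s)=1+p^{1-s}+O(p^{-1-\delta})$ for $\Re s\ge2-\delta$, where $\delta>0$ is small. So $(\alpha,\beta)=(2,0)$.
\end{remark}

We need two more facts about connected graphs. Call $k$ a \emph{size} if $\gamma(k)>0$.

\begin{lemma}\label{lem:sizes}
There exist $h_1\in\mathbb N$ and $\theta>0$ such that every positive multiple of $h_1$ is a size, and for each size $k_0$, the number of sizes $k\le x$ with $k\equiv k_0\pmod{h_1}$ is $\Omega_{k_0}(x^\theta)$ for large $x$.
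\end{lemma}

\begin{proof}
Finite-index subgroups of good subgroups are good. Let $h_1=|F/N_0|$, where $N_0\le N$ is good. Since $N_0$ maps onto $\Z$, it has a subgroup of every index, which gives the first assertion. Now let $k_0=|F/\Lambda|$ with $\Lambda$ good, and apply Lemma \ref{lem:split} with $M=\Lambda\cap N$. We find that $k_0j^e$ is a size whenever $j\equiv1\pmod{h_1[\Lambda:M]}$. Here $e$ is at most the Hirsch length of $N$, whose reciprocal we take as $\theta$.
\end{proof}

\begin{lemma}\label{lem:symm}
For some $\epsilon>0$ and all large $x$, there are $\Omega(x^\alpha(\log x)^\beta)$ connected graphs $Y$ that are $r$-locally $F$ and satisfy $|Y|\le x$ and $|\Aut(Y)|\ge|Y|^\epsilon$.
\end{lemma}

\begin{proof}
Take $H=N$. We saw above that there are $\Omega(x^\alpha(\log x)^\beta)$ good sets $X=N/\Lambda$ with $|X|\le x$, and each graph arises from at most $[G:N]$ of them. Let $q(X)$ be the product of the primes dividing $|X|$. A proper subgroup of a finite $p$-group is proper in its normalizer, so $|\Aut(F/\Lambda)|\ge|\Norm_N(\Lambda)/\Lambda|\ge q(X)$. By Proposition \ref{prop:asym}(a) and the divisor bound, the number of $X$ with $|X|\le x$ and $q(X)\le x^{\delta/4}$ is at most
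$$x^{\alpha-\delta}\sum_{q\le x^{\delta/4}}\ \prod_{p\mid q}Z_p(\alpha-\delta)\ll x^{\alpha-\delta/2}.$$
Discarding these sets, we may take $\epsilon=\delta/5$.
\end{proof}

\section{Typical properties of graphs that are $r$-locally $F$}\label{sec:typical}

In this section, $Y$ ranges over the finite connected unlabelled graphs that are $r$-locally $F$. Let $\xi_Y$ be independent random variables with $\Pr[\xi_Y=j]=(1-e^{-\tau|Y|})e^{-\tau|Y|j}$ for $j\ge0$. Put
$$T_m=\sum_{|Y|\le m}|Y|\xi_Y,\qquad T=T_\infty,\qquad\psi_j=\sum_{k,i\ge1}\gamma(k)\,k^ji^{j-1}e^{-\tau ik}\quad(j\ge0).$$
Each graph with $n$ vertices arises, as the union of $\xi_Y$ copies of each $Y$, with the same probability $e^{-\psi_0-\tau n}$. Hence, conditioned on $T=n$, this union is distributed as $G_n$, and
\begin{equation}\label{eq:ident}
b(n)=e^{\psi_0+\tau n}\Pr[T=n].
\end{equation}
We have $\E T=\psi_1=n$ and $\Var T=\psi_2=:\sigma^2$. By (\ref{eq:conn}), partial summation in $k$ and dominated convergence in $i$,
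\begin{equation}\label{eq:moments}
\psi_j\sim c\,\alpha\,\Gamma(\alpha+j)\zeta(\alpha+1)\,\tau^{-\alpha-j}\ell^\beta.
\end{equation}
In particular,
\begin{equation}\label{eq:tau}
\tau\sim\frac{\alpha K}{\alpha+1}\,n^{-\frac1{\alpha+1}}(\log n)^{\frac\beta{\alpha+1}},\qquad\ell\sim\frac{\log n}{\alpha+1},\qquad\psi_0\sim\frac{n\tau}\alpha,\qquad\sigma^2\asymp\tau^{-\alpha-2}\ell^\beta.
\end{equation}

\begin{lemma}\label{lem:llt}
Suppose that $m=m(n)\in[\ell/(2\tau),\infty]$ and that $n-\E T_m=o(\sigma)$. Then $\Pr[T_m=n]\sim h/(\sigma\sqrt{2\pi})$.
\end{lemma}

\begin{proof}
Let $\varphi(t)=\E e^{2\pi itT_m}$. Since $h$ divides $T_m$ and $n$,
$$\Pr[T_m=n]=h\int_{|t|\le1/(2h)}\varphi(t)e^{-2\pi itn}\,dt.$$
As $\tau m\to\infty$, we have $\Var T_m\sim\sigma^2$. The third derivative of $\log\varphi$ is everywhere $O(\psi_3)=O(\sigma^2/\tau)=o(\sigma^3)$. So at $t=u/(2\pi\sigma)$, the integrand tends to $e^{-u^2/2}$ for each fixed $u$. It remains to bound $|\varphi|$.

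For $|Y|=k\le1/\tau$ and $q=e^{-\tau k}$, we have
$$|\E e^{2\pi itk\xi_Y}|^{-2}=1+\frac{4q\sin^2(\pi kt)}{(1-q)^2}\ge1+\sin^2(\pi kt)\ge e^{2\|kt\|^2}.$$
Hence $|\varphi(t)|\le e^{-Q(t)}$, where $Q(t)=\sum_{k\le1/\tau}\gamma(k)\|kt\|^2$. If $|t|\le\tau/2$, then $Q(t)=t^2\sum_{k\le1/\tau}k^2\gamma(k)\gg\sigma^2t^2$. By dominated convergence, this range contributes $(1+o(1))h/(\sigma\sqrt{2\pi})$.

It now suffices to show that $Q(t)\gg\tau^{-\theta}$ for $\tau/2\le|t|\le1/(2h)$, where $h_1$ and $\theta\le1$ are as in Lemma \ref{lem:sizes}.

\emph{Case (i): $\|h_1t\|\ge\tau/4$.} Let $J=\lfloor1/(h_1\tau)\rfloor$ and $v=\|h_1t\|$, so that $v\gg1/J$. All multiples of $h_1$ are sizes, so $Q(t)\ge\sum_{j\le J}\|jv\|^2$. If $v\ge1/J$, then $\sum_{j\le J}\sin^2(\pi jv)\ge J/2-1/(4v)\ge J/4$. If $v<1/J$, then $\|jv\|=jv$ for $j\le J/2$. Either way, $Q(t)\gg J\gg1/\tau$.

\emph{Case (ii): $t=a/h_1+u$ with $a\in\Z$ and $|u|<\tau/(4h_1)$.} Then $0<|a|/h_1<1/h$, so $ha/h_1\notin\Z$. As $h$ is an integer combination of sizes, some size $k_0$ has $k_0a/h_1\notin\Z$. If $k\equiv k_0\pmod{h_1}$ and $k\le1/\tau$, then $\|kt\|\ge3/(4h_1)$. There are only boundedly many values of $a$, so Lemma \ref{lem:sizes} gives $Q(t)\gg\tau^{-\theta}$.
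\end{proof}

Taking $m=\infty$ and using (\ref{eq:ident}), we obtain
\begin{equation}\label{eq:bn}
b(n)\sim\frac{h\,e^{\tau n}}{\sigma\sqrt{2\pi}}\prod_{k\ge1}(1-e^{-\tau k})^{-\gamma(k)}.
\end{equation}
We also see that conditioning on $T=n$ multiplies the probability of any event by at most $O(\sigma)=n^{O(1)}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t$, and define $m$ by $\tau m=\alpha\ell+(\alpha+\beta-1)\log\ell+\log(c\alpha^\alpha)+t$. Then $m\sim\alpha\ell/\tau$ and $\log m\sim\ell$. By independence,
\begin{equation}\label{eq:max}
\Pr[L_n\le m]=\frac{\Pr[T_m=n]}{\Pr[T=n]}\prod_{k>m}(1-e^{-\tau k})^{\gamma(k)}.
\end{equation}
By the first estimate in (\ref{eq:conn}),
$$\sum_{k>2m}k^j\gamma(k)e^{-\tau k}\ll m^{\alpha+j}\ell^\beta e^{-2\tau m}=\tau^{\alpha-j-o(1)}\qquad(j=0,1).$$
Divide $(m,2m]$ into intervals $(x,(1+\eta)x]$ with $\eta\asymp\ell^{-2}$. Each has length $O(1/(\tau\ell))$, so $e^{-\tau k}$ varies on it by a factor $1+o(1)$. The second estimate in (\ref{eq:conn}) therefore gives
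$$\sum_{m<k\le2m}\gamma(k)e^{-\tau k}\sim\int_m^{2m}c\alpha x^{\alpha-1}(\log x)^\beta e^{-\tau x}\,dx\sim\frac{c\alpha\,m^{\alpha-1}\ell^\beta e^{-\tau m}}{\tau}\to e^{-t}.$$
So the product in (\ref{eq:max}) tends to $\exp(-e^{-t})$. The same estimates give
$$n-\E T_m=\sum_{k>m}\frac{k\gamma(k)}{e^{\tau k}-1}\ll m=o(\sigma),$$
so the ratio in (\ref{eq:max}) tends to $1$ by Lemma \ref{lem:llt}. This proves (\ref{eq:gumbel}). It follows that $\tau L_n/(\alpha\ell)\to1$ in probability, and (\ref{eq:tau}) turns this into the first assertion.

Finally, $\Pr[\xi_Y\ge1]=e^{-\tau|Y|}$. So for any $m$, the union bound gives $\Pr[L_n\ge m]\ll\sigma e^{-\tau m}\sum_{k\le n}\gamma(k)$, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:enum}]
By (\ref{eq:tau}) and (\ref{eq:bn}), $\log b(n)\sim(1+1/\alpha)n\tau$, which is the first assertion.

Let $\kappa=\sum_Y\xi_Y$ be the number of components, and let $\mu=\E\kappa=\sum_k\gamma(k)/(e^{\tau k}-1)$. If $\alpha>1$, then $\mu\asymp\tau^{-\alpha}\ell^\beta\asymp n\tau$. If $\alpha=1$, then $\beta=0$ and $\mu\asymp\ell/\tau$. We must therefore show that $\log|\Aut(G_n)|\asymp\mu\log n$ with high probability. Note that $\tau\mu\gg\log n$ in both cases.

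For the upper bound, write $q=e^{-\tau|Y|}$. Then $1-qe^{\tau/2}\ge1-\sqrt q\ge(1-q)/2$, so for small $\tau$,
$$\E e^{\tau\xi_Y/2}=1+\frac{q(e^{\tau/2}-1)}{1-qe^{\tau/2}}\le\exp(2\tau\,\E\xi_Y).$$
Thus $\Pr[\kappa\ge C\mu]\le\exp(-(C/2-2)\tau\mu)$, which is $o(1/\sigma)$ if $C$ is a large constant. Hence $G_n$ has at most $C\mu$ components with high probability. By Lemma \ref{lem:corr}, $|\Aut(Y)|\le\omega|Y|$. So $|\Aut(G_n)|\le\kappa!\,(\omega n)^\kappa$, whose logarithm is $O(\mu\log n)$.

For the lower bound, let $\epsilon$ be as in Lemma \ref{lem:symm}. Let $\kappa'$ be the sum of $\xi_Y$ over those $Y$ with $|Y|\ge\tau^{-1/2}$ and $|\Aut(Y)|\ge|Y|^\epsilon$, and put $\mu'=\E\kappa'$. By that lemma and (\ref{eq:conn}), there is a constant $C'$ such that for all large $x$, there are $\Omega(x^\alpha(\log x)^\beta)$ graphs $Y$ with $|\Aut(Y)|\ge|Y|^\epsilon$ and $x<|Y|\le C'x$. If $\alpha>1$, taking $x=1/\tau$ gives $\mu'\gg\mu$. If $\alpha=1$, there are $\Omega(\ell)$ disjoint such ranges between $\tau^{-1/2}$ and $\tau^{-1}$, each contributing $\Omega(1/\tau)$ to $\mu'$, and again $\mu'\gg\mu$.

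Each summand of $\kappa'$ has $\E\xi_Y\le\tau^{-1/2}$, so $\E\xi_Y^2=\E\xi_Y+2(\E\xi_Y)^2\le3\tau^{-1/2}\E\xi_Y$. Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$, we get
$$\E e^{-\lambda\kappa'}\le\exp\big(-\lambda\mu'+\tfrac32\lambda^2\tau^{-1/2}\mu'\big)\qquad(\lambda>0).$$
Taking $\lambda=\tau^{1/2}/6$ gives $\Pr[\kappa'\le\mu'/2]\le\exp(-\mu'\tau^{1/2}/24)=o(1/\sigma)$. So with high probability, $G_n$ has $\Omega(\mu)$ components with at least $\tau^{-\epsilon/2}$ automorphisms each, as required.
\end{proof}

\section{Graphs that are $r$-locally $\LL^d$}\label{sec:lattice}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
As noted in Section \ref{sec:tools}, the preceding results apply for all $r\ge r_0(d)$. The discrete tori of side-lengths $2r+2$ and $2r+3$ have coprime orders, so $h=1$. We will show that, with $c$ as in the theorem,
\begin{equation}\label{eq:Cx}
C(x):=\sum_{k\le x}\gamma(k)=cx^d+O(x^{d-1/2}).
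\end{equation}

We have $G=\Z^d\rtimes B_d$, where $B_d$ is the group of signed permutation matrices. The \emph{point group} of a subgroup of $G$ is its image in $B_d$. By \cite[Lemmas 22 and 25, and Corollary 26]{be}, each of the following numbers is $O(x^{d-1+o(1)})$:
\begin{itemize}
\item the number of sublattices of $\Z^d$ of index at most $x$ that are invariant under an element of $B_d\setminus\{\pm1\}$;
\item the number of sublattices of index at most $x$ containing a non-zero vector of $\ell_1$-norm at most $2r+1$;
\item the number of conjugacy classes of subgroups of $G$ having at most $x$ orbits on $\Z^d$ and point group not contained in $\{\pm1\}$.
\end{itemize}
So we need only count good subgroups with point group $\{1\}$ or $\{\pm1\}$, and we may ignore those whose lattice $L$ of translations is of one of the first two kinds.

Let $\bar L\le\mathbb F_2^d$ be the reduction of $L$ modulo $2$. Fix a subspace $V\le\mathbb F_2^d$. The Dirichlet series counting the lattices with $\bar L=V$ is obtained from $\zeta(s)\cdots\zeta(s-d+1)$ by restricting the Euler factor at $2$ to the lattices in $\Z_2^d$ that reduce to $V$. It is thus $\zeta(s-d+1)$ times a series converging absolutely for $\Re s>d-1$. Hence the number of such lattices of index at most $x$ is
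$$\pi_V\,\frac{x^d}d\prod_{i=2}^d\zeta(i)+O(x^{d-1/2}),$$
where $\pi_V$ is the probability that $\bar L=V$ when a finite-index lattice $L\le\Z_2^d$ is chosen with probability proportional to $[\Z_2^d:L]^{-d}$. This is the distribution of the column span of a Haar-random $d\times d$ matrix over $\Z_2$. So $\pi_V$ is the probability that a uniform random $d\times d$ matrix over $\mathbb F_2$ has column space $V$.

A subgroup with trivial point group is just a lattice $L$, and its quotient has $[\Z^d:L]$ vertices. A subgroup with point group $\{\pm1\}$ consists of $L$ and the maps $y\mapsto v-y$, where $v$ runs over a coset of $L$; every lattice and every coset can occur. Conjugation by a translation adds an arbitrary element of $2\Z^d$ to $v$. So up to such conjugation, these subgroups correspond to pairs consisting of $L$ and a coset of $\bar L$ in $\mathbb F_2^d$. The least distance by which $y\mapsto v-y$ moves a vertex is the number of odd coordinates of $v$. Thus, for the lattices we have retained, the subgroup is good exactly when the coset has no vector of weight less than $2r+2$. Its quotient then has $[\Z^d:L]/2$ vertices.

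In both cases $-1\in B_d$ acts trivially on these data, and each $B_d$-orbit that we have retained has size $2^{d-1}d!$. Therefore
$$C(x)=\frac{x^d+\rho_{d,r}(2x)^d}{2^{d-1}d!\,d}\prod_{i=2}^d\zeta(i)+O(x^{d-1/2}),$$
which is (\ref{eq:Cx}). The value of $K$ now follows from (\ref{eq:def}).

With $g(y)=y/(e^y-1)$, partial summation gives
$$\psi_0=\int_0^\infty\frac{\tau C(x)}{e^{\tau x}-1}\,dx,\qquad\psi_1=-\int_0^\infty C(x)g'(\tau x)\,dx.$$
So by (\ref{eq:Cx}), the estimate (\ref{eq:moments}) holds with relative error $O(\tau^{1/2})$ for $j=0,1$. Hence
$$\tau=\big(1+O(n^{-1/(2d+2)})\big)\tfrac d{d+1}Kn^{-1/(d+1)}.$$
The remaining assertions follow from (\ref{eq:bn}) and (\ref{eq:gumbel}).
\end{proof}

\section{A Cayley graph of a group with torsion}\label{sec:torsion}

In this section $F=F^*$ and $r\ge5$. Put $m=2r+2$ and $\rho=2^{-1/(2m)}$. We call the edges of $F^*$ given by $(0,0,1)$ \emph{fibre} edges, those given by $(\pm1,0,0)$ \emph{horizontal}, and the rest \emph{vertical}. They lie in $4$, $0$ and $2$ triangles respectively. The reason for the new behaviour is that the two copies of each horizontal line can be interchanged without moving anything else.

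\begin{lemma}\label{lem:star}
We have $\gamma(k)\ll\rho^{-k}/k$ for all $k$, and $\gamma(k)\gg\rho^{-k}/k$ for all multiples $k$ of $2m$ with $k\ge2m^2$. Moreover, $h=2$.
\end{lemma}

\begin{proof}
Let $Y$ be a connected $k$-vertex graph that is $r$-locally $F^*$, and classify its edges by the number of triangles containing them. The fibre edges form a perfect matching, so $k$ is even. Two adjacent fibres are joined either by four vertical edges or by a matching of two horizontal edges. Contracting the fibres gives a graph $\bar Y$ on $k/2$ vertices, with its edges coloured horizontal and vertical.

The horizontal edges of $\bar Y$ form disjoint cycles. Above each lie either two cycles of the same length, or one of twice the length; in the latter case we call the cycle \emph{twisted}. The graph $Y$ is determined by the coloured graph $\bar Y$ and its set of twisted cycles.

An isomorphism between $r$-balls of $F^*$ and $Y$ preserves the type of every edge having an end within distance $r-1$ of the centre. This has two consequences. First, every horizontal path of length $2r$ in $Y$ is an induced path, so every horizontal cycle of $\bar Y$ of length less than $m$ is twisted. Second, $\bar Y$ is $(r-2)$-locally $\LL^2$, by isomorphisms that preserve colours.

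By Lemma \ref{lem:corr}, $\bar Y=\LL^2/\Lambda$, where $\Lambda$ has minimum displacement at least $2r-2$. The colouring lifts to one of $\LL^2$ that alternates around each square, and after exchanging the axes if necessary, this is the standard colouring. So each element of $\Lambda$ has the form $(x,y)\mapsto(\pm x+a,\pm y+a')$. The signs $(-,-)$ cannot occur, nor can the signs $(-,+)$ with $a'=0$, as such maps move some vertex by at most $2$.

Let $M>0$ be least such that translation by $(M,0)$ lies in $\Lambda$. A horizontal line projects to a cycle of length $M$, unless it is preserved by an element with signs $(+,-)$, in which case the cycle is shorter. There are at most two such exceptional cycles, because a group of isometries of $\Z$ has at most two orbits of points fixed by reflections. Moreover, if $\Lambda$ has any element with signs $(+,-)$, then it has one with $|a|\le M/2$. This moves some vertex by at most $M/2+1$, so $M\ge4r-6>m$.

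Suppose that $M\ne m$. Then at most $k/(2m+2)+2$ horizontal cycles have length at least $m$. By Theorem \ref{thm:conn}, there are $O(k^2)$ possibilities for the coloured graph $\bar Y$. So this case contributes $O(k^22^{k/(2m+2)})=O(\rho^{-k}/k)$ graphs $Y$.

Suppose that $M=m$. Then $\Lambda$ is generated by translation by $(m,0)$ and one map $(x,y)\mapsto(\pm x+a,y+j)$, where $0\le a<m$ and $j=k/(2m)$. So there are at most $2m$ choices for $\Lambda$. Translation by $(0,1)$ commutes with $\Lambda$, and permutes the $j$ horizontal cycles cyclically. Each choice of $\Lambda$ therefore gives at most as many graphs $Y$ as there are binary necklaces of length $j$, which is $O(2^j/j)$. This proves the upper bound.

For the lower bound, let $a,j\ge m$, and let $\chi:\Z\to\Z/2\Z$ have period $j$. The maps
$$(x,y,z)\mapsto(x+a,\,y,\,z+\chi(y))\qquad\text{and}\qquad(x,y,z)\mapsto(x,\,y+j,\,z)$$
are commuting automorphisms of $F^*$, and they generate a group of minimum displacement at least $m$. The quotient has $2aj$ vertices and is $r$-locally $F^*$. Its twisted cycles are those with $\chi(y)=1$, so it determines $\chi$ up to rotation and reflection. Taking $a=m$ gives $\gamma(2mj)\ge2^j/(2j)$. Finally, both $2m^2$ and $2(m+1)^2$ are orders of such quotients, so $h=2$.
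\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
For $y\le\infty$, let $f_y(n)$ be $\rho^n$ times the number of unlabelled $n$-vertex graphs that are $r$-locally $F^*$ and have no component of order greater than $y$. Put $f=f_\infty$ and $B(n)=\sum_{0\le j\le n}f(j)$, where $f(0)=1$. Logarithmic differentiation of $\prod_{k\le y}(1-z^k)^{-\gamma(k)}$ gives
\begin{equation}\label{eq:rec}
nf_y(n)=\sum_{i=1}^na_y(i)f_y(n-i),\qquad\text{where }a_y(i)=\rho^i\sum_{k\mid i,\ k\le y}k\gamma(k).
\end{equation}
By Lemma \ref{lem:star}, $a_y(i)\ll1_{\{i\le y\}}+\rho^{i/2}$, uniformly in $y$. In particular,
\begin{equation}\label{eq:fup}
f(n)\ll B(n-1)/n.
\end{equation}

For a matching lower bound, let $n$ be large and even. By Lemma \ref{lem:star} and (\ref{eq:rec}), $nf(n)$ is at least a constant times the sum of $f(j)$ over all $j\le n-2m^2$ with $j\equiv n\pmod{2m}$. Choose $n_0$ such that $b(u)\ge1$ for all even $u\ge n_0$. Adding a fixed graph on $u$ vertices shows that $f(i+u)\ge\rho^uf(i)$ for such $u$. For each even $i$, we can choose an even $u\in[n_0,n_0+2m)$ with $i+u\equiv n\pmod{2m}$. Hence $nf(n)\gg B(n-n_1)$, where $n_1=n_0+2m+2m^2$. By (\ref{eq:fup}), $B(n)-B(n-n_1)\ll B(n)/n$, so
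\begin{equation}\label{eq:flow}
f(n)\gg B(n)/n.
\end{equation}

Now $B(n)\ge1$, and (\ref{eq:fup}) gives $B(n)\le(1+O(1/n))B(n-1)$, so $B(n)\le n^{O(1)}$. Together with (\ref{eq:flow}), this shows that $\log f(n)=O(\log n)$, which is the estimate for $b(n)$.

Finally, let $y=\epsilon n$, where we may assume that $\epsilon\le1/2$. By (\ref{eq:rec}) and (\ref{eq:fup}),
$$nf_y(n)\ll\sum_{1\le i\le\epsilon n}f(n-i)+\rho^{\epsilon n/2}B(n)\ll(\epsilon+\rho^{\epsilon n/2})B(n).$$
Dividing by (\ref{eq:flow}), we obtain $\Pr[L_n\le\epsilon n]=f_y(n)/f(n)\ll\epsilon+\rho^{\epsilon n/2}$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{abd} A. Abdesselam, A central limit theorem for connected components of random coverings of manifolds with nilpotent fundamental groups. arXiv:2603.24499.
\bibitem{be1} I. Benjamini and D. Ellis, On the structure of graphs which are locally indistinguishable from a lattice. \emph{Forum Math. Sigma} 4 (2016), e31.
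\bibitem{be} I. Benjamini and D. Ellis, On the structure of random graphs with constant $r$-balls. \emph{J. Eur. Math. Soc.} 25 (2023), 515--570. Statement numbers refer to arXiv:1802.02002, version dated 27 October 2020.
\bibitem{dlst} M. de la Salle and R. Tessera, Characterizing a vertex-transitive graph by a large ball. \emph{J. Topol.} 12 (2019), 705--743.
\bibitem{ds} M. du Sautoy, Counting $p$-groups and nilpotent groups. \emph{Publ. Math. IH\'ES} 92 (2000), 63--112.
\bibitem{dsg} M. du Sautoy and F. Grunewald, Analytic properties of zeta functions and subgroup growth. \emph{Ann. of Math.} 152 (2000), 793--833.
\bibitem{el} P. Erd\H os and J. Lehner, The distribution of the number of summands in the partitions of a positive integer. \emph{Duke Math. J.} 8 (1941), 335--345.
\bibitem{fristedt} B. Fristedt, The structure of random partitions of large integers. \emph{Trans. Amer. Math. Soc.} 337 (1993), 703--735.
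\bibitem{gromov} M. Gromov, Groups of polynomial growth and expanding maps. \emph{Publ. Math. IH\'ES} 53 (1981), 53--78.
\bibitem{gss} F. Grunewald, D. Segal and G. Smith, Subgroups of finite index in nilpotent groups. \emph{Invent. Math.} 93 (1988), 185--223.
\bibitem{hall} P. Hall, \emph{The Edmonton Notes on Nilpotent Groups}. Queen Mary College, London, 1969.
\bibitem{hmr} E. Hrushovski, B. Martin and S. Rideau, with an appendix by R. Cluckers, Definable equivalence relations and zeta functions of groups. \emph{J. Eur. Math. Soc.} 20 (2018), 2467--2537.
\bibitem{lw} S. Lang and A. Weil, Number of points of varieties in finite fields. \emph{Amer. J. Math.} 76 (1954), 819--827.
\bibitem{mut} L. Mutafchiev, The size of the largest part of random weighted partitions of large integers. arXiv:1107.4754.
\bibitem{pr} K. Panagiotou and L. Ramzews, Cluster statistics in expansive combinatorial structures. arXiv:2208.00925.
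\bibitem{ptz} L. B. Pierce, C. L. Turnage-Butterbaugh and A. Zaman, A guide to Tauberian theorems for arithmetic applications. arXiv:2504.16233.
\bibitem{sulca1} D. Sulca, Zeta functions of virtually nilpotent groups. arXiv:1205.4464.
\bibitem{sulca2} D. Sulca, On the degree of polynomial subgroup growth of nilpotent groups. arXiv:2109.04580.
\bibitem{wormald} N. C. Wormald, Models of random regular graphs. In \emph{Surveys in Combinatorics 1999}, Cambridge University Press, 239--298.
\end{thebibliography}

\end{document}
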